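\documentclass[12pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\tr}{tr}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\dd}{\,\mathrm{d}}

\title[Positively curved Einstein four-manifolds]
{An Elementary Proof of Rigidity for Positively Curved Einstein
Four-Manifolds with $\chi\le 3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
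A theorem of L.~Cheng says that, up to scaling, the round $S^4$ and the
Fubini--Study $\CP^2$ are the only complete orientable Einstein
four-manifolds with positive sectional curvature and Euler characteristic
at most three. We give a short proof of this theorem. It rests on two
linear comparisons: the maximum principle for the operator $2-\Delta$, and
the inequality $f''+3f\ge0$ along geodesics. It needs no Yamabe problem,
no Sobolev inequality and no classification of self-dual Einstein metrics.
\end{abstract}

\maketitle

\section{Introduction}

An Einstein metric is a Riemannian metric $g$ whose Ricci tensor is a
constant multiple of $g$. In dimension four, such metrics become very rigid
once the sectional curvature $K$ is required to be positive. The expected
classification was a long-standing problem; see \cite{Yang}.

\begin{conjecture}\label{conj}
Up to scaling, the round $S^4$ and the Fubini--Study $\CP^2$ are the only
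complete orientable Einstein four-manifolds with $K>0$.
\end{conjecture}

Berger \cite{Berger}, Yang \cite{Yang}, Costa \cite{Costa} and Cao and Tran
\cite{CaoTran}, among others, verified the conjecture under pinching
assumptions. Gursky and LeBrun \cite{GL} treated manifolds whose
intersection form is nonzero and definite, which covers the topological
type of $\CP^2$.

The case of the sphere was settled in September 2026. Cheng \cite{Cheng}
proved the conjecture when the Euler characteristic satisfies $\chi\le3$.
Independently, Gursky and Malchiodi \cite{GM} proved it when
$2\chi-3|\tau|\le4$, where $\tau$ is the signature, by estimating the ADM
mass of a conformal blow-up. A preprint of OpenAI \cite{OpenAI} gives a
proof of the whole conjecture. That argument is much longer, and involves
weighted Hessian estimates and the verification of polynomial inequalities.

The purpose of this note is to give a simpler proof of Cheng's theorem.
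No result of \cite{Cheng,GM,OpenAI} is used. All manifolds are assumed
connected.

\begin{theorem}\label{thm:main}
Suppose that $(M^4,g)$ is a complete orientable Einstein manifold with
$K>0$ and
\[
\chi(M)\le3.
\]
Then, after rescaling, $(M,g)$ is isometric to the round $S^4$ or to
$\CP^2$ with the Fubini--Study metric.
\end{theorem}

\begin{remark}\label{rem:top}
The Einstein constant of such a metric is positive, and we always scale
so that $\Ric=3g$. The theorems of Myers and Synge show that $M$ is closed
and simply connected. Thus $\chi=2+b_2$, and the hypothesis reads
$b_2\le1$.
\end{remark}

As Cheng observed, the theorem has the following consequence.

\begin{corollary}\label{cor:killing}
The conclusion of Theorem~\ref{thm:main} remains true if the hypothesis
$\chi(M)\le3$ is replaced by the existence of a nonzero Killing field.
\end{corollary}

\textbf{Strategy of the proof.}
Write $V=\Vol(M,g)$. If the half Weyl tensor $W^\pm$ does not vanish
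identically, then
\begin{equation}\label{eq:two}
\pi^2-4\ \le\ \frac{9V}{2\pi^2}\ \le\ 2\chi\pm3\tau .
\end{equation}
The left inequality is Cheng's volume estimate, and the right one is the
gap theorem of Gursky and LeBrun. The plan of playing one against the other
is Cheng's. We prove both from scratch, and the argument is simpler than
that of \cite{Cheng} at each of its three stages.

\begin{enumerate}
\item The gap theorem is obtained in \cite{Cheng} from the solution of the
Yamabe problem, and in \cite{OpenAI} from a sharp Sobolev inequality. Both
proofs regularize $|W^\pm|^{1/3}$ at its zeros and pass to a weak limit.
We instead solve one linear equation, whose solution lies above
$|W^\pm|^{1/3}$ by the maximum principle, and use it as a conformal factor
in the Gauss--Bonnet formula. The zeros cause no difficulty, and the
equality case follows at once.

\item The radial estimates in \cite{Cheng,GM} use two-sided Hessian bounds,
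an integrating factor and an expansion at the origin. We use only the upper
Hessian bound, and observe that the volume density $J$ satisfies
$(J/t^2)''+3J/t^2\ge0$.

\item The proofs in \cite{Cheng,GM} end with Hitchin's classification of
self-dual Einstein manifolds \cite{Hitchin}. Here the equality case in
\eqref{eq:two} shows that the curvature is parallel, for $\chi=2$ and
$\chi=3$ simultaneously.
\end{enumerate}

The function $|W^\pm|^{1/3}$, and the idea of a conformal change that bounds
the scalar curvature by $|W^\pm|$, come from \cite{Gursky,GL}. The equality
case of the gap theorem is in \cite{GL}, and \cite{OpenAI} also uses it in
place of Hitchin's theorem. Wang and Wei \cite{WW} recently used linear
elliptic theory to reprove a different conformal inequality of Gursky.
As far as we know, the arguments in (1) and (2) are new.

\textbf{Organization.}
Section~\ref{sec:prelim} lists the curvature formulas we need and proves
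the gap theorem. Section~\ref{sec:volume} contains the volume estimate.
Theorem~\ref{thm:main} and Corollary~\ref{cor:killing} are deduced in
Section~\ref{sec:proof}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Curvature formulas in dimension four}

Let $(M^4,g)$ be closed and oriented, with scalar curvature $s$ and
trace-free Ricci tensor $E$, and let $\Delta=\tr\nabla^2$. We regard $W^\pm$
as trace-free symmetric endomorphisms of the rank three bundles
$\Lambda^\pm$, so that $|W^\pm|^2$ is the sum of the squared eigenvalues.
The Gauss--Bonnet and signature formulas \cite{Besse} combine to give
\begin{equation}\label{eq:GB}
4\pi^2(2\chi\pm3\tau)
=\int_M\Big(2|W^\pm|^2+\frac{s^2}{24}-\frac{|E|^2}{2}\Big)\dd V .
\end{equation}
The integral of $|W^\pm|^2$ is conformally invariant.

Now let $\Ric=3g$. Then $s=12$, the curvature operator is $\Id+W^++W^-$, and
\eqref{eq:GB} reads
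\begin{equation}\label{eq:GBE}
4\pi^2(2\chi\pm3\tau)=2\int_M|W^\pm|^2\dd V+6V .
\end{equation}
Each of the tensors $W=W^\pm$ satisfies three standard pointwise relations:
\begin{align}
\tfrac12\Delta|W|^2&=|\nabla W|^2+6|W|^2-18\det W,\label{eq:weitz}\\
|\nabla W|^2&\ge\tfrac53\big|\nabla|W|\big|^2
\quad\text{where }W\ne0,\label{eq:kato}\\
18\det W&\le\sqrt6\,|W|^3.\label{eq:det}
\end{align}
The first is Derdzi\'nski's Weitzenb\"ock formula \cite{Derdzinski}. The
second is the refined Kato inequality \cite{GL,Yang}, an algebraic
consequence of the second Bianchi identity. The third holds because the
characteristic polynomial of $W$ has real roots, so that its discriminant
$\frac12|W|^6-27(\det W)^2$ is nonnegative.

\subsection{The gap theorem}

The following statement is due to Gursky and LeBrun \cite[Theorem~1]{GL}.
It makes no assumption on the sectional curvature.

\begin{theorem}\label{thm:gap}
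Let $(M^4,g)$ be closed and oriented with $\Ric=3g$. Fix a sign, and
suppose that $W^\pm\not\equiv0$. Then
\[
V\le\frac{2\pi^2}{9}\,(2\chi\pm3\tau),
\]
and equality implies $\nabla W^\pm\equiv0$.
\end{theorem}

\begin{proof}
Write $W=W^\pm$. By \eqref{eq:GBE}, the claim is that
$\int_M|W|^2\dd V\ge6V$, with equality only if $W$ is parallel.

Define $v\ge0$ by $|W|^2=6v^6$. The function $v$ is continuous, and it is
smooth where it is positive. At such points
\eqref{eq:weitz}--\eqref{eq:det} give
\[
18v^5\Delta v+90v^4|\nabla v|^2\ \ge\ 90v^4|\nabla v|^2+36v^6-36v^9,
\]
that is,
\begin{equation}\label{eq:sub}
(2-\Delta)v\le2v^4\qquad\text{on }\{v>0\}.
\end{equation}

The function $v^4=(|W|/\sqrt6)^{4/3}$ is Lipschitz, so the linear equation
\begin{equation}\label{eq:lin}
(2-\Delta)u=2v^4
\end{equation}
has a solution $u\in C^2(M)$. Since $v\not\equiv0$, the strong maximum
principle gives $u>0$. Moreover $v\le u$. Otherwise $v-u$ would have a
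positive maximum. At that point $v>0$ and $(2-\Delta)(v-u)>0$, contrary to
\eqref{eq:sub} and \eqref{eq:lin}.

The metric $\hat g=u^2g$ has volume form $u^4\dd V$ and scalar curvature
\[
\hat s=6u^{-3}(2-\Delta)u=12\,v^4u^{-3}.
\]
Formula \eqref{eq:GB} holds for $\hat g$, as one sees by approximating $u$
in $C^2$ by smooth functions. Comparing it with \eqref{eq:GBE} and using
$v\le u$, we obtain
\begin{equation}\label{eq:chain}
6V+\frac12\int_M|\hat E|_{\hat g}^2\dd\hat V
=\int_M\frac{\hat s^2}{24}\dd\hat V
=6\int_M\frac{v^8}{u^2}\dd V
\le6\int_Mv^6\dd V=\int_M|W|^2\dd V .
\end{equation}
This proves the inequality.

Suppose that $\int_M|W|^2\dd V=6V$. By \eqref{eq:chain}, $\hat E=0$ and the
continuous function $v/u$ takes only the values $0$ and $1$. As $M$ is
connected and $v\not\equiv0$, we get $v=u>0$ everywhere. Hence $\hat g$ is a
smooth Einstein metric, and its scalar curvature $\hat s=12v$ is constant.
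Now \eqref{eq:lin} gives $v=1$, so $|W|^2=6$. Finally, \eqref{eq:weitz} and
\eqref{eq:det} yield $|\nabla W|^2=18\det W-36\le0$.
\end{proof}

\section{The volume estimate}\label{sec:volume}

We use two textbook facts; see \cite{Petersen}. The first is Klingenberg's
theorem \cite{Klingenberg}: a closed orientable manifold of even dimension
with $0<K\le\kappa$ has injectivity radius at least $\pi/\sqrt\kappa$. The
second is Hessian comparison: if $K\ge0$ and $t$ is less than the
injectivity radius, then the principal curvatures of a geodesic sphere of
radius $t$ are at most $1/t$.

The next bound is due to Cheng \cite[Proposition~3.1]{Cheng}.

\begin{proposition}\label{prop:vol}
If $(M^4,g)$ is closed and orientable, with $\Ric=3g$ and $K>0$, then
\[
V\ge\frac{2\pi^2}{9}\,(\pi^2-4).
\]
\end{proposition}

\begin{proof}
Any sectional curvature is one of three positive terms whose sum is a Ricci
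curvature, so $K\le3$. Hence geodesic polar coordinates $(t,\theta)$ about a
point are valid for $0<t<\ell:=\pi/\sqrt3$. Write
$\dd V=J(t,\theta)\dd t\dd\theta$, fix $\theta\in S^3$, and set
\[
f(t)=J(t,\theta)/t^2 .
\]
Since $J/t^3$ is the volume density in normal coordinates, $f$ is smooth on
$[0,\ell)$, with $f(0)=0$ and $f'(0)=1$.

Write the principal curvatures of the geodesic sphere as $1/t-a_i$ for
$i=1,2,3$. Hessian comparison says that $a_i\ge0$. The mean curvature
$H=J'/J$ satisfies the traced Riccati equation
$H'=-3-\sum_i(1/t-a_i)^2$, and $f'/f=H-2/t=1/t-\sum_ia_i$. Therefore
\begin{align*}
\frac{f''}{f}=\Big(\frac{f'}{f}\Big)'+\Big(\frac{f'}{f}\Big)^2
&=-3-\sum_i\Big(\frac1t-a_i\Big)^2+\frac{2}{t^2}
+\Big(\frac1t-\sum_ia_i\Big)^2\\
&=-3+2\sum_{i<j}a_ia_j\ \ge\ -3 .
\end{align*}
The function $\sigma(t)=\sin(\sqrt3\,t)/\sqrt3$ is nonnegative on
$[0,\ell]$, so variation of constants gives
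\[
f(t)=\sigma(t)+\int_0^t\sigma(t-r)\,(f''+3f)(r)\dd r\ \ge\ \sigma(t).
\]
Integrating $J\ge t^2\sigma$ over the ball of radius $\ell$, we find
\[
V\ge2\pi^2\int_0^\ell t^2\sigma(t)\dd t
=\frac{2\pi^2}{9}\int_0^\pi x^2\sin x\dd x
=\frac{2\pi^2}{9}\,(\pi^2-4).\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{thm:main} and Corollary \ref{cor:killing}}
\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Remark~\ref{rem:top}, $M$ is closed and simply connected, $\Ric=3g$, and
$\chi=2+b$ with $b=b_2(M)\in\{0,1\}$. Orient $M$ so that $\tau=b$. Then
\[
2\chi-3\tau=4-b,\qquad 2\chi+3\tau=4+5b .
\]
Since $\pi^2-4>4-b$, Proposition~\ref{prop:vol} and Theorem~\ref{thm:gap}
force $W^-\equiv0$. Formula \eqref{eq:GBE} with the lower sign now
determines the volume, and $b\le1$ gives
\[
V=\frac{2\pi^2}{9}\,(12-3b)\ \ge\ \frac{2\pi^2}{9}\,(4+5b)
=\frac{2\pi^2}{9}\,(2\chi+3\tau).
\]
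So either $W^+\equiv0$, or equality holds in Theorem~\ref{thm:gap} for
$W^+$. In both cases $W^+$ is parallel, and hence so is the curvature
tensor.

Being complete and simply connected, $(M,g)$ is a symmetric space. By
Cartan's classification \cite{Helgason}, the only simply connected symmetric
spaces of dimension four with $K>0$ are, up to scaling, the round $S^4$ and
the Fubini--Study $\CP^2$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:killing}]
The manifold is closed by Myers' theorem. Hsiang and Kleiner \cite{HK}
proved that a closed orientable four-manifold with $K>0$ and a nonzero
Killing field is homeomorphic to $S^4$ or $\CP^2$. Thus $\chi\le3$, and
Theorem~\ref{thm:main} applies.
\end{proof}

\end{document}
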